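\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}

\begin{document}

\title{Poincar\'e series and hybrid bounds for $\mathrm{GL}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound
\[
L(1/2+it,g\otimes\chi)\ll_{g,\eps}(q(1+|t|))^{\eps}q^{3/8}(1+|t|)^{1/3}
\]
of Fan and Sun, in which $g$ is a holomorphic or Maass newform of level $D$ and
$\chi$ is a primitive character whose modulus $q$ is coprime to $D$. The proof
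applies the Cauchy--Schwarz inequality to one Poincar\'e series and then counts
integer matrices. It uses no $\delta$-method, no Voronoi or Poisson summation and
no spectral expansion. It allows composite $q$, and it replaces
$q^{3/8}(1+|t|)^{1/3}$ by $q^{3/8}(1+|t|)^{1/4}+(q(1+|t|))^{1/3}$.
\end{abstract}

\keywords{Poincar\'e series, amplification, subconvexity, hybrid bounds}
\subjclass[2010]{11F66, 11L07, 11L40, 11M41}

\maketitle

\section{Introduction}

Since the work of Hecke, sums of Fourier coefficients of a cusp form $\phi$ have
been studied by writing them as integrals $\int\phi\overline{F}$. If $P$ is the
Poincar\'e series obtained by summing $F$ over a congruence group $\Gamma$, then,
ignoring the nebentypus,
\begin{equation}\label{basic}
\Big|\int\phi\overline{F}\Big|^2=|\langle\phi,P\rangle|^2
\leq\|\phi\|^2\sum_{\gamma\in\Gamma}\int F(\gamma h)\overline{F(h)}\dd h .
\end{equation}
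The sum on the right no longer involves $\phi$, and it is finite when $F$ has
compact support. Inequalities of this kind, strengthened by Hecke operators,
underlie the sup-norm bound of Iwaniec and Sarnak \cite{IS} and the subconvexity
bounds of Nelson \cite{Nel}. The study of character twists through integrals of
translates of $\phi$ was developed by Venkatesh \cite{Ven}.

Our purpose is to derive from \eqref{basic} the hybrid bound of Fan and Sun
\cite{FS}. We take $F$ to be supported on thin boxes around $q$ horocycle
segments. Each matrix then contributes the product of a character sum and an
oscillatory integral, of the shapes
\[
\sum_{u \bmod q}\overline{\chi}(R(u))\quad\text{and}\quad
\int|R(x)|^{it}\omega(x)\dd x,\qquad\text{where}\quad R(x)=\frac{x(cx+d)}{ax+b}.
\]
Weil's bound applies to the first, van der Corput's lemmas apply to the second, and
the divisor bound suffices to count the matrices.

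Throughout, $g$ is a fixed newform of level $D$ and nebentypus $\xi_D$, with
normalized Hecke eigenvalues $\lambda_g(m)$. It is either holomorphic of weight
$\kappa\geq1$, or a Maass cusp form of weight $\kappa=0$ and Laplace eigenvalue
$1/4+\mu^2$. We let $\chi$ be a primitive character modulo $q\geq 1$, with
$(q,D)=1$ and Gauss sum $\tau(\chi)$. Implied constants may depend on $g$ and $\eps$.

Let $G=\mathbb{H}\times(\mathbb{R}/2\pi\mathbb{Z})$, which is
$\mathrm{SL}_2(\mathbb{R})$ in Iwasawa coordinates. Its points are written
$h=(z,\theta)$ with $z=x+iy$. A real matrix
$\beta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of positive
determinant acts by
\[
\beta(z,\theta)=\Big(\frac{az+b}{cz+d},\ \theta+\arg(cz+d)\Big),
\]
and preserves the measure $\mathrm{d}h=y^{-2}\dd x\dd y\dd\theta$. Put
\[
\phi(z,\theta)=y^{\kappa/2}g(z)e^{-i\kappa\theta},\qquad
\phi_\chi(z,\theta)=\frac{1}{\overline{\tau(\chi)}}\sum_{u\bmod q}
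\overline{\chi}(u)\,\phi\Big(\frac{z-u}{q},\theta\Big).
\]
The function $\phi$ is bounded because $g$ is cuspidal. We use \eqref{basic} in the
following amplified form.

\begin{proposition}\label{prop}
Let $f$ be a bounded measurable function of compact support on $G$, and set
\[
\fC(\beta)=\sum_{u\bmod q}\chi(au+b)\overline{\chi}\big(u(cu+d)\big),\qquad
\fI(\beta)=\int_G f(\beta h)\overline{f(h)}\dd h .
\]
If $L\geq q^{\eps}$ and $L$ is sufficiently large in terms of $g$ and $\eps$, then
\[
\Big|\int_G\phi_\chi\overline{f}\dd h\Big|^2\ll\frac{(qL)^{\eps}}{L}
\max_{\substack{1\leq n\leq L^2\\(n,q)=1}}\ \sum_{\det\beta=n}|\fC(\beta)\fI(\beta)|,
\]
where $\beta$ runs over integer matrices.
\end{proposition}

A single choice of $f$ leads to the main result.

\begin{theorem}\label{main}
For all real $t$ and every $\eps>0$,
\begin{equation}\label{FSbound}
L(1/2+it,g\otimes\chi)\ll_{g,\eps}(q(1+|t|))^{\eps}q^{3/8}(1+|t|)^{1/3}.
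\end{equation}
More precisely,
\begin{equation}\label{sharp}
L(1/2+it,g\otimes\chi)\ll_{g,\eps}(q(1+|t|))^{\eps}
\Big(q^{3/8}(1+|t|)^{1/4}+\big(q(1+|t|)\big)^{1/3}\Big).
\end{equation}
\end{theorem}

For prime $q$, the bound \eqref{FSbound} is the main theorem of \cite{FS}. It
combines the Burgess exponent of Bykovski\u{\i} \cite{By} and Blomer and Harcos
\cite{BH} with the Weyl exponent of Good \cite{Good}, and it sharpened the hybrid
bounds of Wu \cite{Wu} and Kuan \cite{Kuan}. The proof in \cite{FS} merges the
$\delta$-methods of \cite{AHLS} and \cite{AHLQ}. It involves an average over
auxiliary prime moduli, asymptotics of Bessel integrals, Voronoi summation, two
Poisson summations and multiple oscillatory integrals, none of which is needed here.
Later Yang \cite{Yang} obtained $(q(1+|t|))^{3/8+\eps}$, and its analogue over number
fields, from a regularized relative trace formula. Gao, Luo and Qi \cite{GLQ} reached
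the Weyl exponent in both aspects when $q$ is a power of a fixed prime. The bound
\eqref{sharp} gives that exponent for every $q$ once $|t|\geq q^{1/2}$; we are not
aware of an earlier statement of it.

Several of our ideas come from earlier work. Regarding $g$ as a form of level $qD$
and amplifying at that level is Bykovski\u{\i}'s idea \cite{By}, developed in
\cite{BH}. The sums $\fC(\beta)$ are the correlation sums of Fouvry, Kowalski and
Michel \cite{FKM}, who arrive at them through the Kuznetsov formula. Test functions
made of unipotent translates weighted by $\chi$ occur in \cite{Yang} (see also
\cite{Nad}), and Proposition \ref{prop} is an elementary substitute for the trace
formulae of these papers. Thin neighbourhoods of horocycles were used to bound
twisted horocycle integrals by Flaminio, Forni and Tanis \cite{FFT}, and the
reciprocal of the thickness of our boxes corresponds to the parameter $K$ of
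\cite{AHLQ} and \cite{FS}. The simplification comes from the compactly supported
test function of Section \ref{sec-f} and the one-variable estimate of
Lemma \ref{lem-I}.

\section{Properties of Poincar\'e series for $\mathrm{GL}_2$}

This section contains the proof of Proposition \ref{prop}. For $(n,qD)=1$, let $M_n$
be the set of integer matrices of determinant $n$ whose lower left entry is divisible
by $qD$, so that $\Gamma=M_1$ is $\Gamma_0(qD)$. Write $\xi(\gamma)$ for the value of
$\xi_D$ at the upper left entry of $\gamma$. Let $\mathcal{H}$ be the Hilbert space
of functions $\Phi$ on $G$ that satisfy $\xi(\gamma)\Phi(\gamma h)=\Phi(h)$ for
$\gamma\in\Gamma$ and are square-integrable on $\Gamma\backslash G$. The Hecke
operators
\[
\bT_n\Phi(h)=n^{-1/2}\sum_{\gamma\in\Gamma\backslash M_n}\xi(\gamma)\Phi(\gamma h)
\]
act on $\mathcal{H}$ and obey the usual relations (see \cite[Section 6]{DFI})
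\begin{equation}\label{hecke}
\bT_n^*=\overline{\xi_D}(n)\bT_n,\qquad
\bT_m\bT_n=\sum_{k\mid(m,n)}\xi_D(k)\bT_{mn/k^2}.
\end{equation}
We have $\phi\in\mathcal{H}$, $\bT_n\phi=\lambda_g(n)\phi$ and
$\|\phi\|^2\ll\mathrm{vol}(\Gamma\backslash G)\ll q^{1+\eps}$.

Let $\sigma_u=\left(\begin{smallmatrix}1&-u\\0&q\end{smallmatrix}\right)$, and define
\[
F(h)=\sum_{u=1}^{q}\chi(u)f(\sigma_u^{-1}h),\qquad
P(h)=\sum_{\gamma\in\Gamma}\xi(\gamma)F(\gamma h).
\]
Then $P\in\mathcal{H}$, and unfolding gives
$\langle\Phi,P\rangle=\int_G\Phi\overline{F}\dd h$ for $\Phi\in\mathcal{H}$. The
choices $\Phi=\phi$ and $\Phi=\bT_nP$ yield
\begin{align}
\langle\phi,P\rangle&=\overline{\tau(\chi)}\int_G\phi_\chi\overline{f}\dd h,
\label{unfold1}\\
\sqrt{n}\,\langle\bT_nP,P\rangle&=\sum_{u,v=1}^{q}\overline{\chi}(u)\chi(v)
\sum_{\gamma\in M_n}\xi(\gamma)\,\fI(\sigma_v^{-1}\gamma\sigma_u).\label{unfold2}
\end{align}
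In \eqref{unfold2} put
$\sigma_v^{-1}\gamma\sigma_u=\beta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$,
so that
\[
\gamma=\begin{pmatrix}a-vc&\big(au+b-v(cu+d)\big)/q\\ qc&cu+d\end{pmatrix}.
\]
This lies in $M_n$ exactly when $\beta$ is an integer matrix of determinant $n$ with
$D\mid c$ and $au+b\equiv v(cu+d)\pmod q$, and then $\xi(\gamma)=\xi_D(a)$. As
$n=a(cu+d)-c(au+b)$ is coprime to $q$, the congruence forces $(cu+d,q)=1$ and
determines $v$. Therefore
\begin{equation}\label{geometric}
\sqrt{n}\,\langle\bT_nP,P\rangle
=\sum_{\det\beta=n,\ D\mid c}\xi_D(a)\,\fC(\beta)\fI(\beta).
\end{equation}

Now let $\ell$ run over the primes $\ell\leq L$ not dividing $qD$, and put
\[
A=\sum_{\ell}\overline{\lambda_g(\ell)}\,\bT_\ell,\qquad
\Lambda=\sum_\ell|\lambda_g(\ell)|^2 .
\]
For primes $p$ we have $|\lambda_g(p)|\leq2p^{7/64}$ by \cite[Appendix 2]{Kim}, and
\[
\sum_{p\leq L}|\lambda_g(p)|^2\log p\sim L .
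\]
The latter is the prime number theorem for $L(s,g\times\overline{g})$, a consequence
of the Wiener--Ikehara theorem and the non-vanishing on $\mathrm{Re}\,s=1$ proved in
\cite{Sha}; see also \cite{WY}. Only $O(\log L)$ primes divide $qD$, so
$\Lambda\gg L/\log L$.

Denote by $M$ the maximum in the proposition. By \eqref{hecke}, \eqref{geometric}
and the Cauchy--Schwarz inequality,
\[
\|A^*P\|^2=\langle AA^*P,P\rangle
\leq M\Lambda+M\Big(\sum_\ell\frac{|\lambda_g(\ell)|}{\sqrt{\ell}}\Big)^2
\ll M\Lambda\log L .
\]
Since $A\phi=\Lambda\phi$, it follows that
\[
|\langle\phi,P\rangle|^2=\Lambda^{-2}|\langle\phi,A^*P\rangle|^2
\leq\Lambda^{-2}\|\phi\|^2\|A^*P\|^2\ll q^{1+\eps}\frac{(\log L)^2}{L}M .
\]
Together with \eqref{unfold1} and $|\tau(\chi)|^2=q$, this proves
Proposition \ref{prop}. \qed

\section{The hybrid bound for twisted $L$-functions}

We turn to Theorem \ref{main}. It suffices to prove \eqref{sharp}. Fix a small
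$\eps>0$ and put
\[
T=\max\{|t|,q^{\eps}\},\qquad Q=qT .
\]
We may suppose that $Q$ is large, and then so is $T\geq Q^{\eps/2}$. The notation
$A\lle B$ stands for $A\ll Q^{C\eps}B$ with an absolute constant $C$.

The approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK} and a
dyadic partition of unity give
\begin{equation}\label{afe}
L(1/2+it,g\otimes\chi)\lle1+\sup|\sS(N)|,\qquad
\sS(N)=\sum_{m\geq1}\frac{\lambda_g(m)\chi(m)}{m^{1/2+it}}V\Big(\frac mN\Big).
\end{equation}
The supremum is over $1/2\leq N\leq Q^{1+\eps}$ and over real smooth $V$ supported in
$[1,2]$ with $V^{(j)}\ll_j1$. Let $1\leq H\leq T$ and $Q^{\eps}\leq L\leq Q$ be
parameters, and write
\[
Z=HL,\qquad\delta=H/T,\qquad Y=q/N,\qquad X=TY=Q/N .
\]
We shall show that
\begin{equation}\label{goal}
|\sS(N)|^2\lle Q/Z+(QLZ)^{1/2}.
\end{equation}
The Rankin--Selberg bound $\sum_{m\leq x}|\lambda_g(m)|^2\ll x$ gives
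$|\sS(N)|^2\ll N=Q/X$, which settles the case $X>Z$. We therefore assume that
\begin{equation}\label{Xrange}
Q^{-\eps}\leq X\leq Z .
\end{equation}

\subsection{Application of Fourier inversion}\label{sec-f}

Let $W(y)=y^{\kappa/2}e^{-2\pi y}$ if $g$ is holomorphic, and
$W(y)=y^{1/2}K_{i\mu}(2\pi y)$ if $g$ is a Maass form. As $\chi$ is primitive, the
Fourier expansion of $g$ gives
\begin{equation}\label{expansion}
\phi_\chi(z,\theta)=e^{-i\kappa\theta}\sum_{m\neq0}
\frac{\lambda_g(m)\chi(m)}{|m|^{1/2}}\,W\Big(\frac{|m|y}{q}\Big)e\Big(\frac{mx}{q}\Big),
\end{equation}
where $e(x)=e^{2\pi ix}$. For $m<0$ the coefficient $\lambda_g(m)$ is $0$ or
$\pm\lambda_g(|m|)$. Fix $y_0>0$ such that $W>0$ on $[y_0,\infty)$. For
$x\in\mathbb{R}$ and $y_0\leq y\leq2y_0$, define
\[
f_0(x,y)=\int_1^2U(v,y)\,v^{it}e(vx)\dd v,\qquad U(v,y)=\frac{V(v)}{W(vy)} .
\]
By \eqref{expansion} and Fourier inversion, for all such $y$ and all $\theta$,
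\begin{equation}\label{inversion}
\int_{\mathbb{R}}\phi_\chi\big(Y(x+iy),\theta\big)\,e^{i\kappa\theta}\,
\overline{f_0(x,y)}\dd x=N^{it}\sS(N).
\end{equation}

Put $\eta=1/20$ if $T=|t|$, and $\eta=0$ otherwise. Outside the range
$\eta T\leq|x|\leq T$, the phase $t\log v+2\pi vx$ has first derivative $\gg T+|x|$
in absolute value, and higher derivatives $O(T)$. Repeated integration by parts gives
$f_0(x,y)\ll_j(T+|x|)^{-j}$ there, for every $j$. Since $\phi_\chi\ll q^{1/2}$, these
$x$ contribute $O(1)$ to \eqref{inversion}. Accordingly, let $\Omega\subset G$ be the
set
\[
\eta X\leq|x|\leq X,\qquad y_0Y\leq y\leq2y_0Y,\qquad0\leq\theta\leq\delta,
\]
and let $f(z,\theta)=f_0(x/Y,y/Y)e^{-i\kappa\theta}$ on $\Omega$ and $f=0$ elsewhere.
Integrating \eqref{inversion} against $y^{-2}\dd y\dd\theta$, we obtain
\begin{equation}\label{period}
\int_G\phi_\chi\overline{f}\dd h=\frac{\delta}{2y_0}\big(N^{it}\sS(N)+O(1)\big).
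\end{equation}

We also need to know how $f_0$ oscillates when $T=|t|$. For $x\neq0$ write
$f_0(x,y)=|x|^{-it}w(x,y)$. Then
\begin{equation}\label{w}
w,\quad x\,\partial_xw,\quad\partial_yw\ \ll\ T^{-1/2}.
\end{equation}
The bound for $w$ is the second derivative test (Lemma \ref{vdC}) applied to $f_0$.
The formula $w=|x|^{-1}\int U(s/|x|,y)s^{it}e(s\operatorname{sgn}x)\dd s$ shows that
$x\partial_xw$ and $\partial_yw$ arise from $w$ on replacing $U$ by $-\partial_v(vU)$
and $\partial_yU$, so the same test applies to them.

\subsection{Analysis of the integral $\fI(\beta)$}

From now on $\fI(\beta)$ is formed with this $f$, and we put
\[
r=r(\beta)=|b|/X+|c|X .
\]

\begin{lemma}\label{lem-I}
Let $\det\beta=n$ with $1\leq n\leq L^2$.

\textup{(1)} We have $\fI(\beta)=0$ unless $|a|+|d|+r\ll Z$.

\textup{(2)} We have $\fI(\beta)\lle\delta\,(1+Tr/L)^{-1/2}$.
\end{lemma}

\begin{proof}
(1) Suppose that $h=(z,\theta)$ and $\beta h$ both lie in $\Omega$, and write
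$\beta z=x'+iy'$. Then $y'=ny/|cz+d|^2\asymp y$ and $|\arg(cz+d)|\leq\delta\leq1$.
Hence
\begin{equation}\label{size}
cx+d\asymp|cz+d|\asymp\sqrt n,\qquad|c|Y\ll\delta\sqrt n .
\end{equation}
This gives $|c|X\ll H\sqrt n\leq Z$, and then $d\ll Z$. Since $z,\beta z\ll X$, we
also get
\[
a=c\,\beta z+\frac{n}{cz+d}\ll Z,\qquad b=(cz+d)\beta z-az\ll XZ .
\]

(2) If $T\neq|t|$, then $T\lle1$, and by (1) we may assume $Tr/L\ll TH\lle1$. The
trivial bound $\fI(\beta)\ll\mathrm{vol}(\Omega)\ll\delta T$ then suffices.

Let $T=|t|$, and fix $y$ and $\theta$. The functions $x'$, $y'$ and $\arg(cz+d)$ of
$x$ have $O(1)$ intervals of monotonicity, because their derivatives are rational of
bounded degree. So the $x$ for which $h,\beta h\in\Omega$ form $O(1)$ intervals. On
these we have $|x|\asymp|x'|\asymp X$, and by \eqref{size}
\[
\beta z-\beta x=\frac{iny}{(cz+d)(cx+d)}\ll Y .
\]
Thus $\beta x/x'=1+O(1/T)$, and in particular $|ax+b|\asymp X\sqrt n$. Now
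$f(\beta h)\overline{f(h)}=e^{it\psi(x)}\omega(x)$, where
\begin{align*}
\psi(x)&=\log\Big|\frac{x(cx+d)}{ax+b}\Big|,\\
\omega(x)&=w\Big(\frac{x'}{Y},\frac{y'}{Y}\Big)\,
\overline{w\Big(\frac xY,\frac yY\Big)}\,
\exp\Big(it\log\frac{\beta x}{x'}-i\kappa\arg(cz+d)\Big).
\end{align*}
Each of $x/X$, $x'/X$, $y'/Y$, $\arg(cz+d)$ and $t\log(\beta x/x')$ is bounded and
has a rational derivative of bounded degree, and so has total variation $O(1)$. By
\eqref{w}, the supremum and the total variation of $\omega$ are therefore $O(1/T)$.

To treat the phase, put $E=n/((ax+b)(cx+d))$, so that $|E|\asymp1/X$.
Differentiation gives
\[
\psi'=\frac1x-E=\frac{c}{cx+d}+\frac{b}{x(ax+b)},\qquad
\psi''+\Big(\frac1x+E\Big)\psi'=\frac{2cE}{cx+d}.
\]
The last identity shows that $|c|X/\sqrt n\ll X|\psi'|+X^2|\psi''|$. The one before
it shows that $|b|/(X\sqrt n)\ll X|\psi'|+|c|X/\sqrt n$. Hence
\[
X|\psi'|+X^2|\psi''|\gg r/\sqrt n\geq r/L .
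\]
As $\psi'$ is rational of bounded degree, the range of $x$ splits into $O(1)$
intervals on each of which $\psi'$ is monotonic and one of the two terms on the left
is $\gg r/L$ throughout. We use Lemma \ref{vdC} if $Tr/L\geq1$, and the trivial bound
otherwise. This gives
\[
\int e^{it\psi(x)}\omega(x)\dd x\ll\frac XT\Big(1+\frac{Tr}{L}\Big)^{-1/2}.
\]
Finally $X/T=Y$, and the integration against $y^{-2}\dd y\dd\theta$ contributes a
factor $O(\delta/Y)$.
\end{proof}

\subsection{Estimation of the sum over $\beta$}

For prime $q$ the next lemma is one of the basic examples in \cite[Section 1]{FKM}.

\begin{lemma}\label{lem-C}
If $\beta$ is an integer matrix with $(\det\beta,q)=1$, then
\[
\fC(\beta)\ll q^{1/2+\eps}(q,b,c)(q,a,d).
\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem it is enough to prove this for prime powers, with
$\eps=0$ and an absolute constant. Higher powers are treated in
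Lemma \ref{primepower}, so let $q$ be prime and let $k>1$ be the order of $\chi$. The
claim is trivial unless $(q,b,c)=(q,a,d)=1$. In that case $q$ divides at most one
entry of $\beta$, so $q\nmid ab$ or $q\nmid cd$. The polynomial
$\Pi(u)=(au+b)(u(cu+d))^{k-1}$ over $\mathbb{F}_q$ then has the root $-b/a$ with
multiplicity $1$, or the root $-d/c$ with multiplicity $k-1$. So $\Pi$ is not a
constant multiple of a $k$-th power, and it has at most three distinct roots. For
such a polynomial Weil's theorem \cite[Theorem 11.23]{IK} gives
$|\fC(\beta)|=|\sum_u\chi(\Pi(u))|\leq2\sqrt q$.
\end{proof}

\begin{lemma}\label{lem-count}
For $1\leq n\leq L^2$ with $(n,q)=1$, we have
\[
\sum_{\det\beta=n}|\fC(\beta)\fI(\beta)|\lle\delta\big(q+(qL/T)^{1/2}Z^{3/2}\big).
\]
\end{lemma}

\begin{proof}
By the divisor bound there are $\lle1$ matrices with $b=c=0$ or $a=d=0$, and they
contribute $\lle\delta q$. Every other matrix has at most one zero entry. By
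Lemmas \ref{lem-I} and \ref{lem-C}, it remains to show that
\begin{equation}\label{count}
\sum(q,b,c)(q,a,d)\,r^{-1/2}\lle Z^{3/2},
\end{equation}
the sum being over these other matrices with $|a|+|d|+r\ll Z$. We use the elementary
bound $\sum_{0<|m|\leq M}(q^2,m)|m|^{-\alpha}\lle M^{1-\alpha}$ for
$\alpha\in\{0,1/2\}$ and $M>0$.

\emph{Case 1: $abcd\neq0$.} The integers $m=bc$ and $m+n=ad$ are nonzero and
$O(Z^2)$, and each $m$ comes from $\lle1$ matrices. Moreover $r\geq|m|^{1/2}$,
$(q,b,c)^2\leq(q^2,m)$ and $(q,a,d)^2\leq(q^2,m+n)$. By the Cauchy--Schwarz
inequality, the contribution to \eqref{count} is
\[
\lle\Big(\sum_m\frac{(q^2,m)}{|m|^{1/2}}\Big)^{1/2}
\Big(\sum_m(q^2,m+n)\Big)^{1/2}\lle Z^{3/2}.
\]

\emph{Case 2: $bc=0$.} Here $ad=n$, so there are $\lle1$ pairs $a,d$, and
$(q,a,d)=1$. By \eqref{Xrange}, the contribution is
\[
\lle\sum_{0<|b|\ll XZ}\frac{(q,b)}{(|b|/X)^{1/2}}
+\sum_{0<|c|\ll Z/X}\frac{(q,c)}{(|c|X)^{1/2}}
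\lle\Big(X+\frac1X\Big)Z^{1/2}\lle Z^{3/2}.
\]

\emph{Case 3: $ad=0$.} Here $bc=-n$, so there are $\lle1$ pairs $b,c$, and we have
$(q,b,c)=1$ and $r\geq1$. Summing over whichever of $a,d$ is nonzero gives $\lle Z$.
\end{proof}

\subsection{Conclusion}

Combine \eqref{period}, Proposition \ref{prop} and Lemma \ref{lem-count}. Since
$\delta L=Z/T$, we find
\[
|\sS(N)|^2\lle1+\frac{1}{\delta L}\big(q+(qL/T)^{1/2}Z^{3/2}\big)
=1+\frac QZ+(QLZ)^{1/2},
\]
which proves \eqref{goal}. Take
\[
H=\min\{T,Q^{1/3}\},\qquad L=Q^{1/4+\eps}H^{-3/4}\geq Q^{\eps}.
\]
Both terms in \eqref{goal} are then $\lle Q^{3/4}H^{-1/4}$, and \eqref{afe} gives
\[
L(1/2+it,g\otimes\chi)\lle Q^{3/8}H^{-1/8}\leq q^{3/8}T^{1/4}+(qT)^{1/3}.
\]
As $T\leq q^{\eps}(1+|t|)$ and $\eps$ is arbitrary, Theorem \ref{main} follows. \qed

\appendix
\section{Estimates for exponential integrals and character sums}

The first and second derivative tests were used in the following form (see
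\cite[Lemmas 5.1.2 and 5.1.3]{Hux}).

\begin{lemma}\label{vdC}
Let $\varrho$ and $\omega$ be smooth on a compact interval $I$, with $\varrho$ real.
Put $B=\sup_I|\omega|+\int_I|\omega'|$ and let $\lambda>0$. Then
$\int_I\omega(x)e^{i\varrho(x)}\dd x$ is $O(B\lambda^{-1})$ if $\varrho'$ is
monotonic and $|\varrho'|\geq\lambda$ on $I$, and it is $O(B\lambda^{-1/2})$ if
$|\varrho''|\geq\lambda$ on $I$. The implied constants are absolute.
\end{lemma}

The last lemma is needed only when $q$ is not squarefree. Its proof is the usual
$p$-adic stationary phase argument (compare \cite[Section 12.3]{IK}).

\begin{lemma}\label{primepower}
Let $q=p^k$ with $k\geq2$, and let $\beta$ be an integer matrix with
$p\nmid\det\beta$. Then $\fC(\beta)\ll q^{1/2}(q,b,c)$, with an absolute constant.
\end{lemma}

\begin{proof}
Let $(q,b,c)=p^s$, $b=p^sb_0$ and $c=p^sc_0$. The trivial bound allows us to assume
$s<k/2$. Then $p\nmid(b_0,c_0)$, and $k-s=2j+\nu$ with $j\geq1$ and $\nu\in\{0,1\}$.
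We have $\fC(\beta)=\sum_u\overline{\chi}(R(u))$, where $R(u)=u(cu+d)/(au+b)$ and $u$
is restricted by $p\nmid u(au+b)(cu+d)$. For such $u$ and for $p\mid h$,
\begin{equation}\label{shift}
\frac{R(u+h)}{R(u)}=1+p^s\,\frac{hB(u)+h^2c_0(au+b)}{u(cu+d)(au+b+ah)},
\end{equation}
where $B(u)=c_0u(au+b)+b_0(cu+d)$.

Replace $u$ by $u+h$ with $h=p^{j+\nu}v$, and average over $v\bmod p^j$. Modulo $q$,
the right side of \eqref{shift} is $1+p^{k-j}vB(u)\alpha$, with a unit $\alpha$
independent of $v$. As $\chi$ is primitive, only the $u$ with $p^j\mid B(u)$ survive.
If there is such a $u$, then $p\nmid c_0$, since otherwise $p$ would divide $b_0$ as
well. Thus $B$ has degree at most $2$ and $B'(u)=2c_0(au+b)$ is twice a unit. By
Hensel's lemma the surviving $u$ form $O(1)$ classes modulo $p^j$. Each class has
$p^{k-j}=q^{1/2}p^{(s+\nu)/2}$ elements, which proves the lemma unless $s=0$, $\nu=1$
and $p$ is odd.

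In that case $k=2j+1$. On the class of a surviving $u$ we apply \eqref{shift} with
$h=p^jv$. The right side is $1+p^{k-1}(\alpha_1v+\alpha_2v^2)$ modulo $q$, with
$p\nmid\alpha_2$. Since $x\mapsto\overline{\chi}(1+p^{k-1}x)$ is a nontrivial
additive character modulo $p$, the sum over the class is a quadratic Gauss sum
repeated $p^j$ times. Its modulus is $p^{j+1/2}=q^{1/2}$.
\end{proof}

\end{document}
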